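\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Per}{Per}

\title[Connectivity of spaces of isoperiodic forms]{A short proof of the connectivity of spaces of isoperiodic forms in a stratum}
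\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a connected stratum of holomorphic $1$-forms with at least two zeros, or the nonhyperelliptic component of a stratum with two zeros of equal odd order. Winsor showed that the forms in $\cC$ with given typical absolute periods make up a connected space, and deduced that the absolute period foliation is ergodic on the area-$1$ locus. We give a short proof of a slightly more general statement, which contains both his theorem for dense periods and his theorem for periods in $\R + i\Z$. The main step uses the two handles of an L-shaped surface to reduce the problem to the Euclidean algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $g \geq 2$, and let $\kap$ be a partition of $2g-2$ with $|\kap|$ parts. The stratum $\Om\cM_g(\kap)$ parametrizes holomorphic $1$-forms $(X,\om)$ of genus $g$ with zeros of orders $\kap$. Deforming a form within its stratum, with its integrals over all closed curves held fixed, traces out a leaf of the {\em absolute period foliation}.

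Winsor \cite{Win1} proved that in most strata, typical absolute periods determine a single leaf. This turns questions about the dynamics of the foliation into questions about a linear action of $\Sp(2g,\Z)$. The purpose of this paper is to give a much shorter proof of his theorem. \\

\paragraph{\bf Absolute periods.} Let $S_g$ be a closed oriented surface of genus $g$. We regard $\phi \in H^1(S_g;\C)$ as a homomorphism $H_1(S_g;\Z) \to \C$ and write $\Per(\phi)$ for its image. The {\em area} of $\phi$ is $\frac{i}{2}\int \phi \wedge \overline{\phi}$, and $\phi$ is {\em positive} if its area is positive. For a stratum component $\cC$, let $\cC(\phi)$ be the set of $(X,\om) \in \cC$ such that some orientation-preserving homeomorphism $S_g \to X$ pulls $[\om]$ back to $\phi$. This set is a union of leaves. \\

\paragraph{\bf Main results.} In the next two theorems, $\cC$ is either a connected stratum with $|\kap| > 1$, or the nonhyperelliptic component of $\Om\cM_g(g-1,g-1)$ with $g \geq 4$ even.

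\begin{thm} \label{thm:conn}
Suppose that $\phi \in H^1(S_g;\C)$ is positive, that $\Per(\phi) \cong \Z^{2g}$, and that there is a real line $\ell \subset \C$ through $0$ such that
\[
\Per(\phi) \cap \R z \subset \Q z \quad \text{for all } z \in \Per(\phi) \sm \ell .
\]
Then $\cC(\phi)$ is a single leaf. In particular, it is connected.
\end{thm}

Theorem 1.1 of \cite{Win1} is the case where $\ell$ contains no nonzero period. Theorem 1.3 of \cite{Win1} is the case where $\Per(\phi)$ is not dense in $\C$. Indeed, its closure is then $M \cdot (\R + i\Z)$ for some $M \in \SL(2,\R)$, and we can take $\ell = M \cdot \R$.

The dynamical results, Theorems 1.2 and 1.4 of \cite{Win1}, follow as they do in that paper. Let $\Gam$ be $\C$ or $M \cdot (\R + i\Z)$, with identity component $\Gam_0$. Let $\cC_1^\Gam$ be the set of forms in $\cC$ of area $1$ with $\Per(\om) + \Gam_0 = \Gam$.

\begin{thm} \label{thm:erg}
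The absolute period foliation of $\cC_1^\Gam$ is ergodic for the Lebesgue measure class. If $\phi$ is as in Theorem \ref{thm:conn}, has area $1$, and $\Per(\phi)$ has closure $\Gam$, then the leaf $\cC(\phi)$ is dense in $\cC_1^\Gam$.
\end{thm}

\paragraph{\bf Methods.} The essential case is $|\kap| = 2$, and there we keep Winsor's induction on the genus. Every leaf in $\cC(\phi)$ contains a form obtained from a form of genus $g-1$ by inserting a cylinder along a slit. We call this cylinder a handle. Let $a$ be the period of its core and $b$ the period of a loop crossing it. By induction, the pair $(a,b)$ determines the leaf, which we denote $L(a,b)$. It remains to show that $L$ is constant. This is the longest part of \cite{Win1}, where it takes up Section 4 and much of Section 6. It is carried out once for each of the two connectivity theorems, and it uses Kapovich's application of Ratner's theorem and Vinogradov's equidistribution theorem for primes.

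Section \ref{sec:pair} replaces that part with an elementary argument. An L-shaped surface has a handle in each arm, and we can change the crossing period of one handle while keeping both periods of the other. Hence $L(a,b)$ depends only on $a$. The same surface then shows that $L$ is constant on each isotropic plane of small area in $H_1(S_g;\Z)$. Two planes in an isotropic $3$-space always meet, and it follows quickly that $L$ is constant.

The geometric steps are shorter as well. Every form that we need to construct is made from a form with one zero and prescribed periods. Choices of prong have to be compared only in strata with two zeros, and only after the leaf is known to be unique. A single local surgery then passes from two zeros to any number of zeros.

As in \cite{Win1}, we rely on the classification of components of strata, on the Torelli theorem in genus $2$, and on the structure of $\GL^+(2,\R)$-orbit closures. The last of these enters only through Lemma \ref{lem:generic}. No result of \cite{Win1} is assumed. \\

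\paragraph{\bf Notes and references.} Besides the inductive scheme, the ideas behind the three lemmas of Section \ref{sec:leaves} are Winsor's. Compare Lemmas 5.2, 3.2, 3.6 and 6.2 of \cite{Win1}. We prove the versions we need. Relating two handles on one form is also his strategy. His Lemma 4.1 uses a different pair of handles, and moves between splittings in genus $2$ appear earlier in \cite{McM1}. What is new here is the use of the pair in Lemma \ref{lem:L}, and the proof of Lemma \ref{lem:alg}.

The connectivity of isoperiodic spaces in the full space $\Om\cM_g$ is due to McMullen \cite{McM3} for $g \leq 3$, and to Calsamiglia, Deroin and Francaviglia \cite{CDF} in general, apart from double covers of tori. The latter paper introduced the transfer principle, and it also reduces connectivity to a problem about submodules of homology. Other proofs of ergodicity are given in \cite{Ham} for the principal stratum and in \cite{CW} through real Rel flows. The recent description of leaf closures in \cite{Win2} takes the results of \cite{Win1} as input. Splitting zeros and attaching handles are the surgeries of \cite{KZ}, and Lemma \ref{lem:onezero} is an easy case of the realization theorems of \cite{BJJP} and \cite{LF}.

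\section{Polarized modules and surgeries} \label{sec:surgery}

This section fixes notation, recalls three standard surgeries, and constructs forms with one zero and given periods. We abbreviate $(X,\om)$ to $X$, and we count a marked regular point as a zero of order $0$. \\

\paragraph{\bf Strata.} The integrals of $\om$ over a basis for homology relative to the zeros are local coordinates on a stratum, called {\em period coordinates}. We take $2g$ of them to be absolute periods, and the other $|\kap| - 1$ are then local coordinates on leaves. The group $\GL^+(2,\R)$ acts on each stratum and permutes the leaves.

By \cite[Theorems 1 and 2]{KZ}, a stratum with a zero of odd order is connected unless $\kap = (g-1,g-1)$ and $g \geq 4$. In that case it has two components. One is the hyperelliptic component, whose forms have an involution that negates $\om$ and exchanges the zeros. Strata with $g \geq 3$ and all orders even are disconnected. So Theorem \ref{thm:conn} concerns exactly one component $\cC_\kap$ for each partition $\kap$ with an odd part. \\

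\paragraph{\bf Polarized modules.} For $a,b \in \C$, let $a \wedge b = \im(\overline{a} b)$. Suppose $\Lam \subset \C$ is a subgroup isomorphic to $\Z^{2g}$, $g \geq 1$, with a unimodular symplectic form $a \cdot b$. Its {\em area} is $A(\Lam) = \sum_j a_j \wedge b_j$, where $\{a_j,b_j\}$ is any symplectic basis. Area is additive over orthogonal direct sums. As in \cite{McM3}, $\Lam$ is a {\em polarized module} if $A(\Lam) > 0$. The symbol $\perp$ always refers to the symplectic form.

A form $X$ {\em has periods $\Lam$} if integration is a symplectic isomorphism $H_1(X;\Z) \to \Lam$. Let $\cC(\Lam)$ be the set of such forms in $\cC$. If $\phi$ is positive and injective, then $\Lam = \Per(\phi)$ is a polarized module, and $\cC(\phi) = \cC(\Lam)$ because the mapping class group surjects onto $\Sp(2g,\Z)$. For $g \geq 2$, these forms have no nontrivial automorphisms, since an automorphism would act trivially on homology.

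Fix the line $\ell$. We call a polarized module $\Lam$ {\em admissible} if $\Lam \cap \R a \subset \Q a$ for all $a \in \Lam \sm \ell$.

\begin{lem} \label{lem:dense}
Let $\Lam$ be admissible, let $a \in \Lam \sm \ell$, and let $N \subset \Lam$ be a subgroup of rank at least $2$ with $N \cap \Q a = 0$. Then $a \wedge N$ is dense in $\R$. For each $\eps > 0$, infinitely many primitive elements $v$ of $N$ satisfy $0 < a \wedge v < \eps$, and these elements generate $N$.
\end{lem}

\begin{proof}
The map $v \mapsto a \wedge v$ is injective on $N$. A subgroup of $\R$ of rank at least $2$ is dense, so it is generated by its elements in $(0,\eps)$. Dividing an element of $N$ by a positive integer to make it primitive only brings its image closer to $0$.
\end{proof}

For $\Lam$ admissible of rank at least $4$, define
\[
\cP(\Lam) = \{(a,b) \in (\Lam \sm \ell) \times \Lam : a \cdot b = 1, \; 0 < a \wedge b < A(\Lam)\} .
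\]
Every primitive $a \in \Lam \sm \ell$ occurs in such a pair: choose $b_0$ with $a \cdot b_0 = 1$, and add a suitable element of $\{a,b_0\}^\perp$ using Lemma \ref{lem:dense}. For $(a,b) \in \cP(\Lam)$, the module $W = \{a,b\}^\perp$ is admissible and $W \cap \R a = 0$. \\

\paragraph{\bf Splitting a zero.} Let $Z$ be a zero of order $k$, and let $0 \leq j \leq k$. Take $j+1$ segments from $Z$ with the same holonomy $u$, each at angle $2\pi$ from the previous one, which are embedded and contain no other zero. Slit them, and reglue the sides cyclically so that each sector at $Z$ closes up. This replaces $Z$ with zeros of orders $k-j$ and $j$, joined by a segment of holonomy $u$, and it preserves the absolute periods. When $j = k$, the effect is to {\em move $Z$ by $u$} relative to the other zeros. \\

\paragraph{\bf Gluing along a slit.} Take two forms, each with an embedded segment of holonomy $u$ with no zero in its interior. Slit both segments and glue the sides crosswise. Two matching endpoints of orders $k$ and $k'$ become a zero of order $k + k' + 1$. The homology of the result is the orthogonal sum of the two homology groups, with the same periods. \\

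\paragraph{\bf Attaching a handle.} On a form $Y$, take an embedded segment of holonomy $a$ that starts at a zero $Z$ and contains no other zero. Let $b \in \C$ satisfy $a \wedge b > 0$. Let $C(a,b)$ be the cylinder made from the parallelogram spanned by $a$ and $b$ by gluing the sides parallel to $b$. Slit the segment, identify its endpoints, and glue the two resulting loops to the boundary of $C(a,b)$, with the vertices going to $Z$. The genus rises by $1$, and the order of $Z$ rises by $2$. Homology gains an orthogonal summand with a symplectic basis of periods $a,b$.

We say that the new form $X$ has a {\em handle $(a,b)$} at $Z$. (Its boundary is called a splitting in \cite{Win1}.) Replacing $b$ with $b + a$ does not change $X$. The period coordinates of $Y$ together with $a,b$ are period coordinates for $X$, so handles persist under small deformations. They also persist under $\GL^+(2,\R)$. All three surgeries depend continuously on their data.

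\begin{lem} \label{lem:nonhyp}
If $\kap$ has an odd part, every form in $\Om\cM_g(\kap)$ with a handle lies in $\cC_\kap$.
\end{lem}

\begin{proof}
Stretch the handle until it has more than half of the total area. This does not change the component. Only one zero lies on the boundary of the handle, so an involution exchanging two zeros would carry the handle to a disjoint parallel cylinder of the same area. This is impossible.
\end{proof}

\begin{lem} \label{lem:onezero}
For every admissible $\Lam$ of rank $2g \geq 2$, there is a form with periods $\Lam$ and a single zero, of order $2g-2$.
\end{lem}

\begin{proof}
For $g = 1$, take $\C/\Lam$ with a marked point. For $g > 1$, choose $(a,b) \in \cP(\Lam)$. By induction, there is a form with one zero and periods $W = \{a,b\}^\perp$. A ray from the zero in the direction of $a$ never returns to the zero, since $W \cap \R a = 0$. So we can attach a handle $(a,b)$.
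\end{proof}

\section{Leaves and surgeries} \label{sec:leaves}

We show that leaves with admissible periods meet every nonempty invariant open set. We then show that neither marking a prong nor attaching a handle breaks a leaf into pieces. \\

\paragraph{\bf Invariant open sets.} We use three known results.
\begin{enumerate}
\item The directions of cylinders on any form are dense in the circle \cite[Theorem 2]{Mas}.
\item A $\GL^+(2,\R)$-orbit closure is an immersed suborbifold, given in period coordinates by homogeneous real linear equations \cite{EM}, \cite[Theorem 2.1]{EMM}.
\item These equations can be taken to be rational if, on some form in the orbit closure, some direction contains a cylinder and all cylinders in that direction have commensurable circumferences \cite[Theorem 1.9]{Wri}.
\end{enumerate}

\begin{lem} \label{lem:generic}
Let $\Lam$ be admissible, and let $\cU$ be a nonempty open $\GL^+(2,\R)$-invariant subset of a stratum component $\cC$. Then every leaf in $\cC(\Lam)$ meets $\cU$.
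\end{lem}

\begin{proof}
The absolute period coordinates are linearly independent over $\Q$, and the others vary freely along the leaf. So the leaf contains a form $X$ whose period coordinates are all independent over $\Q$. By (1), $X$ has a cylinder that is not parallel to $\ell$. Since $\Lam$ is admissible, (3) applies to its direction. As $X$ satisfies no nontrivial rational equation, its orbit closure has full dimension and equals $\cC$. Hence $X \in \cU$.
\end{proof}

\paragraph{\bf Marking a prong.} A {\em prong} at a zero of order $m$ is one of the $m+1$ outgoing rightward horizontal directions there. Let $\wt{\cC}_{m,n} \to \cC_{m,n}$ be the finite cover consisting of forms with a prong at a zero $Z$ of order $m$. The foliation lifts to this cover.

\begin{lem} \label{lem:prong}
Let $m,n$ be odd, with $m \neq n$ or $m = n = 1$, and let $\Lam$ be admissible. If $\cC_{m,n}(\Lam)$ is a single leaf, then so is $\wt{\cC}_{m,n}(\Lam)$.
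\end{lem}

\begin{proof}
Here $\cC_{m,n}$ is the whole stratum. By path lifting, each leaf in $\wt{\cC}_{m,n}(\Lam)$ maps onto $\cC_{m,n}(\Lam)$. These leaves are permuted by the deck transformation $R$ that turns the prong by $2\pi$. We construct two paths $\theta \mapsto X_\theta$ in $\cC_{m,n}(\Lam)$. Both use slits of holonomy $u = \eps e^{i\theta}$ that turn continuously with $\theta$, where $\eps$ is small.

For the first, take a form with periods $\Lam$ from Lemma \ref{lem:onezero}, and split its zero into zeros of orders $m$ and $n$. The slits return to their initial position at $\theta = 2\pi(2g-1)$, so we get a loop. Along a lift of this loop, the angle from the prong to the short saddle connection grows by $2\pi(2g-1)$, while that saddle connection returns to itself. Thus $R^{2g-1}$ fixes a leaf.

For the second, choose $(a,b) \in \cP(\Lam)$, and take a form with periods $\{a,b\}^\perp$ and one zero, of order $2g-4$. Split this zero into zeros of orders $m-1$ and $n-1$, and glue in the torus $\C/(\Z a + \Z b)$ along the segment joining them. This path closes up at $\theta = 2\pi(2g-3)$, so in the same way $R^{2g-3}$ fixes a leaf.

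If $m \neq n$, the powers of $R$ act transitively on the leaves, so a power that fixes one leaf fixes all of them. Since $2g-1$ and $2g-3$ are coprime, there is only one leaf.

If $m = n = 1$, the second path consists of two tori glued along $[0,u]$, and $R$ fixes the leaf containing any lift of it. Translating both tori shows that $X_\pi$ is $X_0$ with its zeros exchanged. So this leaf contains all four prongs on $X_0$, and again there is only one leaf.
\end{proof}

\paragraph{\bf Handles along leaves.} The next lemma is where the induction on the genus will be used.

\begin{lem} \label{lem:handle}
Let $m \geq 3$ and $n$ be odd, and suppose that $\Om\cM_{g-1}(m-2,n)$ is connected. Let $\Lam$ be admissible of rank $2g$, let $(a,b) \in \cP(\Lam)$, and let $W = \{a,b\}^\perp$. If $\wt{\cC}_{m-2,n}(W)$ is a single leaf, then exactly one leaf in $\cC_{m,n}(\Lam)$ contains a form with a handle $(a,b)$ at a zero of order $m$.
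\end{lem}

\begin{proof}
Write $\wt{L} = \wt{\cC}_{m-2,n}(W)$, with its topology as a leaf. Turning the prong by a fixed value of $\arg a$ selects a ray from $Z$ on each $Y \in \wt{L}$. Let $O \subset \wt{L}$ be the open set where this ray meets no zero at a distance in $(0,|a|]$. Attaching a handle $(a,b)$ along the ray maps $O$ onto the set of forms in the statement, by Lemma \ref{lem:nonhyp}. It sends paths in $O$ to paths in leaves. So it is enough to show that $O$ is nonempty and connected.

Let $Z'$ be the other zero. The integrals from $Z$ to $Z'$ form a coset $r + W$, and $r$ is a local coordinate on $\wt{L}$. Since $W \cap \R a = 0$, no saddle connection parallel to $a$ is a loop, and $r + W$ meets $\R a$ at most once. The set $O_0$ where $r + W$ misses $\R a$ is therefore contained in $O$. It is dense in $\wt{L}$, being locally the complement of countably many lines. As $\wt{L}$ is connected, it now suffices to show that each $Y \in \wt{L} \sm O$ has a neighborhood that meets only one component of $O$.

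For such $Y$, the coset $r + W$ meets $\R a$ exactly at $ta$, for some $0 < t \leq 1$. In particular, no saddle connection leaves $Z'$ in the direction of $a$. So the surgery $F_s$ that moves $Z'$ by $sa$ is defined for $0 \leq s \leq 1$ on a small disk $U \subset \wt{L}$ about $Y$. It adds $sa$ to $r$, and hence it sends $U \cap O_0$ into $O_0$. Also $F_1(Y) \in O$ because $t + 1 > 1$, so after shrinking $U$ we have $F_1(U) \subset O$. Any component of $O$ that meets $U$ contains some $Y' \in U \cap O_0$. It then contains the path $F_s(Y')$, and so it contains the connected set $F_1(U)$. There is only one such component.
\end{proof}

The motion $F_s$ is the Rel flow. See \cite{McM2} and \cite{BSW} for its domain of definition in general.

\section{Pairs of handles} \label{sec:pair}

We construct forms with two handles, and then show that the resulting relation connects all of $\cP(\Lam)$. Throughout this section, $\Lam$ is admissible of rank $2g \geq 6$, and $A(\Lam) = 1$. \\

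\paragraph{\bf L-shaped surfaces.} Suppose that $(a,b) \in \cP(\Lam)$, and that $c,d \in \{a,b\}^\perp$ satisfy
\begin{equation} \label{eq:L}
c \cdot d = 1, \qquad d \notin \ell, \qquad 0 < a \wedge d < c \wedge d < 1 - a \wedge b .
\end{equation}
Then $d \cdot (a-c) = 1$ and $d \wedge (a-c) = c \wedge d - a \wedge d$, so $(d,a-c) \in \cP(\Lam)$.

\begin{lem} \label{lem:L}
Let $m \geq 3$ and $n$ be odd with $m + n = 2g-2$. If (\ref{eq:L}) holds, then some form in $\cC_{m,n}(\Lam)$ has both a handle $(a,b)$ and a handle $(d,a-c)$ at a zero of order $m$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[fill=gray!15] (0,1.7) -- (2.4,1.7) -- (2.8,2.9) -- (0.4,2.9) -- cycle;
\draw[fill=gray!15] (2.4,0) -- (4.8,0.3) -- (4.8,2.0) -- (2.4,1.7) -- cycle;
\draw (0,0) rectangle (2.4,1.7);
\draw[very thick] (0,0) -- (0.6,0.425);
\fill (0,0) circle (1.6pt);
\fill (0.6,0.425) circle (1.6pt);
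\node[below left] at (0,0) {$0$};
\node[right] at (0.6,0.425) {$u$};
\node[below] at (2.4,0) {$a$};
\node[right] at (4.8,0.3) {$c$};
\node[left] at (0,1.7) {$d$};
\node[left] at (0.4,2.9) {$b+d$};
\node at (1.3,1.0) {$Q$};
\node at (1.4,2.3) {$C(a,b)$};
\node at (3.6,1.0) {$C(d,a-c)$};
\end{tikzpicture}
\caption{The surface $S$, with its two handles shaded. The rest of the form is glued in along $[0,u]$.}
\label{fig:L}
\end{figure}

\begin{proof}
Let $Q$ be the parallelogram with vertices $0,a,a+d,d$. Join its two sides parallel to $a$ by the cylinder $C(a,b)$, and join its two sides parallel to $d$ by the cylinder $C(d,a-c)$. Call the result $S$. See Figure \ref{fig:L}. If we delete the first cylinder and glue the two exposed sides of $Q$, we get the torus $\C/(\Z c + \Z d)$. So $S$ arises from this torus by attaching a handle $(a,b)$ along $[0,a]$. Likewise, $S$ arises from $\C/(\Z a + \Z(b+d))$ by attaching a handle $(d,a-c)$ along $[0,d]$.

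The module $\{a,b,c,d\}^\perp$ has positive area by (\ref{eq:L}). By Lemma \ref{lem:onezero}, it is realized by a form with one zero, of order $2g-6$. Split this zero into zeros of orders $m-3$ and $n-1$, using $u = \eps(a+d)$ with $\eps$ small. Glue the segment joining them to the segment $[0,u] \subset Q$ on $S$. The resulting form $X$ has periods $\Lam$ and zeros of orders $m$ and $n$.

The slit $[0,u]$ meets $\partial Q$ only at $0$, so we could also have done this gluing on either torus before attaching the handle. The corner $0$ then becomes a zero of order $m-2$, and both $[0,a]$ and $[0,d]$ start at that corner. So $X$ has both handles at its zero of order $m$. It lies in $\cC_{m,n}$ by Lemma \ref{lem:nonhyp}.
\end{proof}

\paragraph{\bf Related handles.} The rest of the argument is algebraic. A reader interested only in Theorem 1.1 of \cite{Win1} may assume $\Lam \cap \ell = 0$ and skip the cases involving $\ell$.

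\begin{lem} \label{lem:alg}
Let $L$ be a function on $\cP(\Lam)$ such that $L(a,b) = L(a,b+a)$ always, and $L(a,b) = L(d,a-c)$ whenever (\ref{eq:L}) holds. Then $L$ is constant.
\end{lem}

\begin{proof}
{\bf Step 1.} {\em The value $L(a,b)$ depends only on $a$.} Let $(a,b),(a,b') \in \cP(\Lam)$, and let $W = \{a,b\}^\perp$ and $W' = \{a,b'\}^\perp$. After adding a multiple of $a$ to $b'$, we have $b \cdot b' = 0$. Then $e = b' - b$ lies in $W \cap W'$, and $W \cap W' = W \cap e^\perp$.

Suppose that $e \notin \ell$. Since $W$ has rank at least $4$, there are $c_0,d_0 \in W \cap e^\perp$ with $c_0 \cdot d_0 = 1$. For $p,q \in \Z$, the elements $c_0 + pe$ and $d_0 + qe$ are a symplectic basis of a submodule $V \subset W \cap W'$, with
\[
A(V) = c_0 \wedge d_0 + e \wedge (p d_0 - q c_0) .
\]
By Lemma \ref{lem:dense}, we can choose $p,q$ so that $0 < A(V) < 1 - \max(a \wedge b, a \wedge b')$. By the same lemma, infinitely many primitive $d \in V$ satisfy $0 < a \wedge d < A(V)$. At most two of them lie in $\ell$, because $V$ is a lattice in $\C$. Take one that does not, and take $c \in V$ with $c \cdot d = 1$. Then $c \wedge d = A(V)$, so (\ref{eq:L}) holds for both $b$ and $b'$. Therefore
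\[
L(a,b) = L(d,a-c) = L(a,b') .
\]

Suppose instead that $e \in \ell$. Since $a^\perp = \Z a \oplus W = \Z a \oplus W'$, projection along $a$ is an isomorphism $f \mapsto f'$ from $W$ to $W'$. Both modules have positive area, so neither lies in $\ell$. By Lemma \ref{lem:dense}, there are $f_1,f_2 \in W$ with $a \wedge f_1$ and $a \wedge f_2$ arbitrarily small, $f_1 \notin \ell$, and $f_2' \notin \ell$. Some $f \in \{f_1,f_2,f_1+f_2\}$ then has $f,f' \notin \ell$. We have $b + f' = b' + (f' - e)$ with $f' - e \in W' \sm \ell$, so two applications of the first case give
\[
L(a,b) = L(a,b+f) = L(a,b+f') = L(a,b') .
\]
From now on we write $L(a)$, which is defined for every primitive $a \in \Lam \sm \ell$.

\medskip
{\bf Step 2.} Call a primitive isotropic submodule $P \subset \Lam$ of rank $2$ a {\em small plane} if it is a lattice in $\C$ of covolume less than $1$. {\em Then $L$ is constant on the primitive elements of $P \sm \ell$.}

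First let $a,d \notin \ell$ be a basis of $P$, ordered so that $0 < a \wedge d < 1$. There is a symplectic basis of $\Lam$ containing pairs $(a,b_0)$ and $(c_0,d)$. Since $2g - 4 \geq 2$, Lemma \ref{lem:dense} provides $b \in b_0 + \{a,b_0,c_0,d\}^\perp$ with $0 < a \wedge b < 1 - a \wedge d$. It then provides $c \in c_0 + \{a,b,c_0,d\}^\perp$ with $a \wedge d < c \wedge d < 1 - a \wedge b$. Now (\ref{eq:L}) holds, so $L(a) = L(d)$.

Join two primitive elements of $P$ by an edge when they form a basis. This graph is connected, by the Euclidean algorithm. At most two vertices $\pm v$ lie in $\ell$. If $v,w$ is a basis, their neighbors are the vectors $\pm(w + kv)$, $k \in \Z$, and these span a connected subgraph. So the graph stays connected when $\pm v$ are removed, and the claim follows.

\medskip
{\bf Step 3.} {\em Any two primitive $a,a' \in \Lam \sm \ell$ satisfy $L(a) = L(a')$.} Suppose first that $a \cdot a' = 0$. Since $g \geq 3$, both lie in a primitive isotropic submodule $I$ of rank $3$. Applying Lemma \ref{lem:dense} to a complement of $\Z a$ in $I$, we find infinitely many small planes in $I$ through $a$. The same holds for $a'$. Fix such a plane $P$ through $a$. By Step 2, we may assume that $a' \notin P$. The small planes in $I$ through $a'$ then meet $P$ in distinct primitive submodules $\Z d$, at most one of which lies in $\ell$. For any of the others, Step 2 gives $L(a) = L(d) = L(a')$.

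Now suppose that $a \cdot a' \neq 0$, and let $N = \{a,a'\}^\perp$. If $N \not\subset \ell$, a primitive $d \in N \sm \ell$ satisfies $L(a) = L(d) = L(a')$. If $N \subset \ell$, choose $v,v'$ in the symplectic space $\Q N$ with $v \cdot v' = -a \cdot a'$. The terms of the sequence
\[
a, \quad a + v, \quad a' + v', \quad a'
\]
lie outside $\ell$, and consecutive terms are orthogonal. Rescaling them to primitive elements of $\Lam$, we again get $L(a) = L(a')$.
\end{proof}

\section{Connectivity and dynamics} \label{sec:conn}

We prove Theorem \ref{thm:conn} in genus $2$, then for two zeros, and then in general. Theorem \ref{thm:erg} is deduced at the end. \\

\paragraph{\bf Genus two.} The base case is due to McMullen \cite{McM3}. We recall his argument.

\begin{lem} \label{lem:genus2}
For every polarized module $\Lam$ of rank $4$, $\cC_{1,1}(\Lam)$ is a single leaf.
\end{lem}

\begin{proof}
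Write $\Lam = \Per(\phi)$. Siegel space is the space of positive Lagrangian planes $H^{1,0} \subset H^1(S_2;\C)$. The planes containing $\phi$ correspond to the positive lines in $\{\phi,\overline{\phi}\}^\perp$, so they form a disk. In genus $2$, the Torelli map identifies the space of homologically marked Riemann surfaces with the complement in Siegel space of the polarized products of elliptic curves.

A product in our disk is determined by the corresponding decomposition of $H_1(S_2;\Z)$, since the two components of $\phi$ are nonzero and so span $H^{1,0}$. Hence there are countably many products. The points where $\phi$ is represented by a form with a double zero are also countable, since absolute periods are local coordinates on $\Om\cM_2(2)$. The rest of the disk is path-connected, and it maps onto $\cC_{1,1}(\Lam)$ with constant periods.
\end{proof}

\paragraph{\bf Two zeros.} We now combine Sections \ref{sec:leaves} and \ref{sec:pair}.

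\begin{thm} \label{thm:two}
Let $m,n$ be odd with $m + n = 2g-2$, and let $\Lam$ be admissible of rank $2g$. Then $\cC_{m,n}(\Lam)$ is a single leaf.
\end{thm}

\begin{proof}
We use induction on $g$, starting from Lemma \ref{lem:genus2}. Let $g \geq 3$, and scale so that $A(\Lam) = 1$. Name the parts so that $m$ is the smallest part greater than $1$. Then $m - 2 \neq n$ or $m - 2 = n = 1$, so $\Om\cM_{g-1}(m-2,n)$ is connected. By induction and Lemma \ref{lem:prong}, $\wt{\cC}_{m-2,n}(W)$ is a single leaf for every admissible $W$ of rank $2g-2$.

For $(a,b) \in \cP(\Lam)$, let $L(a,b)$ be the leaf given by Lemma \ref{lem:handle}. By Lemma \ref{lem:L}, the function $L$ satisfies the hypotheses of Lemma \ref{lem:alg}, so it is constant.

Let $\cU \subset \cC_{m,n}$ be the set of forms with two nonparallel handles at zeros of order $m$. This set is open and $\GL^+(2,\R)$-invariant. It is nonempty by Lemma \ref{lem:L}, since Steps 2 and 3 above produce solutions of (\ref{eq:L}). By Lemma \ref{lem:generic}, every leaf in $\cC_{m,n}(\Lam)$ contains a form in $\cU$. One of the two handles of that form is not parallel to $\ell$, so the leaf is a value of $L$.
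\end{proof}

\paragraph{\bf More zeros.} All of the remaining zeros can be created at once.

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Let $\cC = \cC_\kap$ and $\Lam = \Per(\phi)$. By Theorem \ref{thm:two}, we may assume that $|\kap| \geq 3$, so $\cC$ is the whole stratum. Let $n$ be the smallest odd part of $\kap$, and let $m = 2g - 2 - n$. There is a second odd part and there is a third part, so $m > n$. By Theorem \ref{thm:two} and Lemma \ref{lem:prong}, $\wt{\cC}_{m,n}(\Lam)$ is a single leaf.

Let $D$ be the closed disk of flat radius $1$ about the zero of $(\C, z^m dz)$. By repeatedly splitting this zero along very short segments, we get a disk $D^\ast$ that agrees with $D$ near the boundary, and whose zeros have orders $\kap \sm (n)$. Suppose that $Y \in \cC_{m,n}$, and that $f : D \to Y$ is an affine embedding with derivative $M \in \GL^+(2,\R)$, which sends the center to the zero of order $m$ and avoids the other zero. Let $Y_f \in \cC$ be the result of replacing $f(D)$ with $M \cdot D^\ast$. It depends continuously on $(Y,f)$ and has the same absolute periods as $Y$.

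The set of all the forms $Y_f$ is $\GL^+(2,\R)$-invariant, and hence so is the union of the leaves through them. This union has nonempty interior, because perturbing $Y$ realizes every small change in the absolute periods of $Y_f$. Applying Lemma \ref{lem:generic} to the interior, we see that every leaf in $\cC(\Lam)$ contains some $Y_f$, where necessarily $Y \in \cC_{m,n}(\Lam)$.

Deforming $f$ moves $Y_f$ within its leaf. By first shrinking $f$, and then following a path from $M$ to the identity in $\GL^+(2,\R)$, we can make the derivative of $f$ any small enough scalar $\eps > 0$. Such an embedding is determined by the image of a fixed prong of $D$. So $(Y,f)$ is given by $\eps$ and a point of $\wt{\cC}_{m,n}(\Lam)$. Any two such points are joined by a path in this leaf. By compactness, for small $\eps$ the embeddings exist along the whole path. The corresponding forms $Y_f$ therefore lie on one leaf.
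\end{proof}

\paragraph{\bf The transfer principle.} This last deduction is the one in \cite{CDF} and \cite{Win1}. Let $E$ be the set of classes $\phi$ of area $1$ with $\Per(\phi) + \Gam_0 = \Gam$. We use the following consequences of the theorems of Moore and Ratner, from \cite{Kap} and \cite[Proposition 3.10 and Appendix I]{CDF}. The group $\Sp(2g,\Z)$ acts ergodically on $E$. The orbit of $\phi \in E$ is dense in $E$ if $\Per(\phi)$ is dense in $\Gam$, unless $g = 2$ and $\phi$ comes from an eigenform for real multiplication. In that exceptional case every nonzero period has an irrational real multiple in $\Per(\phi)$, so $\phi$ does not satisfy the hypotheses of Theorem \ref{thm:conn}.

\begin{proof}[Proof of Theorem \ref{thm:erg}]
The classes satisfying the hypotheses of Theorem \ref{thm:conn} form an invariant subset $E' \subset E$ of full measure. Locally, after a choice of marking, the absolute periods define a submersion from $\cC_1^\Gam$ to $E$.

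Let $B \subset \cC_1^\Gam$ be a measurable union of leaves, and let $B' = \{\phi \in E' : \cC(\phi) \subset B\}$. This set is $\Sp(2g,\Z)$-invariant. By Theorem \ref{thm:conn}, the images of the local submersions cover $E'$, and in each chart $B$ agrees with the preimage of $B'$ up to a null set. So $B'$ is measurable by Fubini's theorem. It is then null or conull, and the same follows for $B$.

Finally, let $\phi \in E'$ have periods dense in $\Gam$. The periods of a nonempty open subset of $\cC_1^\Gam$ fill out an open subset of $E$, which meets the orbit of $\phi$. So every nonempty open subset of $\cC_1^\Gam$ meets the leaf $\cC(\phi)$.
\end{proof}

\end{document}
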